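\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\s{\sigma}
\def\t{\theta}
\def\vp{\varphi}
\def\ov{\overline}
\def\wt{\widetilde}
\def\BC{{\mathbb C}}
\def\BR{{\mathbb R}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cW{{\mathcal W}}
\def\im{\operatorname{Im}}
\def\tr{\operatorname{tr}}

\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Cy}[Tm]{Corollary}
\newtheorem{Pn}[Tm]{Proposition}
\numberwithin{equation}{section}

\title{Factorization problems and inverse problems for canonical and Dirac type
systems: the theorem of de Branges and the critical order $2/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The recovery of a canonical system of signature $(1,m_2)$ from its monodromy matrix is studied.
The uniqueness theorem of de Branges, which concerns $m_2=1$, is proved for every $m_2$ when the
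monodromy matrix has order less than $2/3$. For $m_2\geq 2$ it is shown to fail at the order $2/3$.
The same threshold is found in an inverse scattering problem for Dirac type systems with slowly
decaying vector potentials.
\end{abstract}

\section{Introduction} \label{intro}

Whether a differential system is determined by its transfer matrix is a basic question of inverse
spectral and scattering theory (see \cite{AD2,dB,Br,GK,SaL}). In this paper we find the order of
growth at which uniqueness breaks down for the systems whose reflection coefficient is a vector. Put
\[
j=\left[\begin{array}{cc} I_{m_1}&0\\ 0&-I_{m_2}\end{array}\right],\qquad m=m_1+m_2,
\]
and denote by $\cW$ the class of entire $m\times m$ matrix functions $W$ such that
\\ a) $W(0)=I_m$ and $W(z)^*jW(z)=j$ on the real line $\BR$;
\\ b) $W(z)^*jW(z)\leq j$ in the open upper halfplane $\BC_+$.
\\ By a theorem of Potapov \cite{P}, every $W\in\cW$ is the {\it monodromy matrix} $W(z)=Y(\ell,z)$
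of a canonical system
\begin{equation}\label{1.1}
\frac{d}{dx}Y(x,z)=izjH(x)Y(x,z),\qquad Y(0,z)=I_m\qquad(0\leq x\leq \ell),
\end{equation}
where the {\it Hamiltonian} $H\geq0$ is normalized by $\tr H=1$, and $\ell=\tr(-ijW'(0))$.
Hamiltonians that agree almost everywhere are identified. If $W=W_-W_+$ with $W_\pm\in\cW$, we call
$W_+$ a {\it right divisor} of $W$. The matrix functions $Y(x,\cdot)$ form a chain of right divisors.

Our main problem is to decide whether $W$ determines $H$, that is, whether this chain is the only one.

For $m=2$ the answer is the theorem of de Branges \cite{dB}: there is at most one Hamiltonian with
$\tr(jH)=0$. The last condition holds automatically if $W$ has zero exponential type. For definite
$j$ there is the uniqueness criterion of Brodskii and Kisilevskii (see \cite{Br}). For general $j$,
Arov and Dym \cite{AD2} obtained uniqueness when a chain of pairs of inner functions is prescribed
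and the functions $Y(x,\cdot)$ are regular in the sense of Arov. This leaves out the functions
$W\in\cW$ of zero exponential type, which are exactly the {\it Arov-singular} ones \cite{AD1}.

There are two elementary obstructions to uniqueness when $m>2$. If positive exponential type is
allowed, one can interchange the factors ${\rm diag}\,(1,e^{-iz},1)$ and ${\rm diag}\,(1,1,e^{-iz})$.
If $m_1,m_2\geq2$, one can interchange the polynomial factors $I_m+izj\xi_k\xi_k^*$ $(k=1,2)$, where
$\xi_1$ and $\xi_2$ span a plane on which the form $j$ vanishes. What remains is the case of
Arov-singular $W$ with $m_1=1$. (The case $m_2=1$ is reduced to it by changing the signs of $j$
and $z$.)

\begin{Tm}\label{Tm1} Let $m_1=1$. \\
$\quad (i)$ If $W\in\cW$ has order less than $2/3$, then $W$ is the monodromy matrix of exactly one
system $(\ref{1.1})$, and the functions $Y(x,\cdot)$ are the only right divisors of $W$. \\
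$\quad (ii)$ If $m_2\geq2$, there is $W\in\cW$ such that
\begin{equation}\label{1.2}
\log\|W(z)\|\leq C(1+|z|^{2/3})
\end{equation}
and $W$ is the monodromy matrix of a continuum of different systems $(\ref{1.1})$. Their Hamiltonians
have rank one and are real analytic on $(0,\ell)$. No two of the corresponding chains have a common
element other than $I_m$ and $W$.
\end{Tm}

We do not decide the case of order $2/3$ and minimal type. Part $(i)$ concerns the monodromy matrix,
and the Weyl function of a system on the semiaxis is not treated here.

Our starting point was the paper \cite{FKS} of Fritzsche, Kirstein, and A.~Sakhnovich. There a
rational $j$-unitary function, and a Dirac type system on the semiaxis, are recovered from
\begin{equation}\label{1.3}
R=W_{21}W_{11}^{-1},
\end{equation}
where $W_{kl}$ are the blocks of $W$ corresponding to those of $j$. The Arov-singular functions appear
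in \cite{FKS} together with the slowly decaying potentials of positon type. If the only pole is
$\lambda=0$, these functions are polynomials of the class $\cW$ in the variable $z=1/\lambda$.
Theorem \ref{Tm1} allows us to treat transcendental $W$ and systems on the whole axis.

Part $(i)$ of Theorem \ref{Tm1} will be deduced from a statement about operators. The terms used
in it are explained in the Appendix.

\begin{Tm}\label{Tm2}
Let $(\a,\Lambda)$ be a simple node with $m_1=1$ whose transfer function has order less than $2/3$.
Then $\a$ is unicellular, that is, its closed invariant subspaces are totally ordered by inclusion.
\end{Tm}

As in \cite{dB}, two incomparable subspaces produce two entire functions which cannot be large at
the same point. (See \cite{ABB} for an adaptation of that argument to other spaces of entire
functions.) In our case this is true in one halfplane only, and the loss is made up by a symmetry.
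We shall need the following lemma. A function $f$ on $\BC$ is called {\it even} if $f(\ov z)=f(z)$.

\begin{La}\label{La1}
Let $U_1$ and $U_2$ be nonnegative subharmonic functions on $\BC$, neither of them identically zero.
Suppose that $U_1U_2=0$ almost everywhere in $\BC_+$ and that $U_1-U_2$ is even. Put
$\mu_k(r)=\sup_{|z|<r}U_k(z)$. Then, for some $c>0$ and all large $r$,
\begin{equation}\label{1.4}
\mu_1(r)\mu_2(r)\min\big(\mu_1(r),\mu_2(r)\big)\geq c\,r^2 .
\end{equation}
\end{La}

The proof uses the differential inequality of Carleman \cite{C} for a product of two energies, as in
\cite{ACF}. The usual product does not give the exponent $2/3$, because one of the functions may be
positive on a whole circle. We therefore let the exponents in the product depend on the ratio of
the energies.

Section \ref{fact} contains the proofs of Lemma \ref{La1}, Theorem \ref{Tm2}, and part $(i)$ of
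Theorem \ref{Tm1}. The systems of part $(ii)$ are constructed explicitly in Section \ref{ex}.
Section \ref{scat} is devoted to scattering problems. The facts on operator nodes that we use are
collected in the Appendix.

\section{Factorization problem} \label{fact}

\begin{proof}[Proof of Lemma \ref{La1}]
Write $z=e^{t+i\t}$. A nonnegative subharmonic function $U$ is locally bounded, hence it belongs to
$W^{1,2}_{\rm loc}$, and $\Delta (U^2)\geq2|\nabla U|^2$. Thus $\frac12\int U_k^2\,d\t$ is a convex
nondecreasing function of $t$. For almost all $t$ its derivative $E_k$ satisfies
\begin{equation}\label{2.1}
E_k=\int_{-\pi}^{\pi}f_kg_k\,d\t,\qquad
\frac{dE_k}{dt}\geq F_k:=\int_{-\pi}^{\pi}\big((f_k')^2+g_k^2\big)d\t,
\end{equation}
where $f_k$ and $g_k$ are the restrictions of $U_k$ and $\partial U_k/\partial t$ to the circle
$|z|=e^t$. Neither $U_k$ is constant: if $U_1$ were a positive constant, $U_2$ would be even and
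would vanish in $\BC_+$. Hence $E_k>0$ for large $t$.

For almost all $t$ the functions $f_k$ may be taken absolutely continuous, $f_1f_2=0$ on $[0,\pi]$,
$g_k=0$ almost everywhere on the set $\{f_k=0\}$, and $f_1-f_2$ and $g_1-g_2$ are even in $\t$. Fix
such a large $t$ and put $q_k=F_k/(2E_k)$. Since $g_k^2\geq2\rho f_kg_k-\rho^2f_k^2$, we have
\begin{equation}\label{2.2}
2E_k(q_k-\rho)\geq\int_{-\pi}^{\pi}\big((f_k')^2-\rho^2f_k^2\big)d\t\qquad(\rho>0).
\end{equation}
Suppose that $f_k$ vanishes at one end of an arc of length $l<\pi/\rho$ and equals $\eta$ at the
other end. Then the part of the integral in (\ref{2.2}) taken over this arc is at least
$\rho\eta^2\cot\rho l$, the minimum being attained on a multiple of a sine. In particular,
\begin{equation}\label{2.3}
q_k\geq\pi/l\quad\mbox{if the zeros of $f_k$ cut the circle into arcs of length at most $l$.}
\end{equation}
Put $(\omega_1,\omega_2)=(\frac13,\frac23)$ if $E_2\leq\frac23E_1$, put
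$(\omega_1,\omega_2)=(\frac23,\frac13)$ if $E_1\leq\frac23E_2$, and put
$(\omega_1,\omega_2)=(\frac12,\frac12)$ otherwise. We claim that
\begin{equation}\label{2.4}
\omega_1q_1+\omega_2q_2\geq 2/3 .
\end{equation}
At each of the points $\t=0$ and $\t=\pi$ one of the functions $f_k$ vanishes. We may interchange the
indices and replace $\t$ by $\pi-\t$, so there are two cases.

{\it Case 1:} $f_2(0)=f_2(\pi)=0$. Then $q_2\geq1$ by (\ref{2.3}). If $f_1$ has a zero, then
$q_1\geq\frac12$, and (\ref{2.4}) holds for all three choices of the weights. If $f_1$ has no zeros,
then $f_2$ and $g_2$ vanish on $[0,\pi]$. Hence the odd parts of $f_2$ and $g_2$ carry exactly one half
of $F_2$. They coincide with the odd parts of $f_1$ and $g_1$, and so $F_1\geq F_2/2$. Therefore
\[
q_1\geq \frac{E_2}{2E_1}\,q_2\geq\frac{E_2}{2E_1}.
\]
If $E_2\leq\frac23E_1$, then already $\omega_2q_2\geq\frac23$. If the weights are equal, then
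$q_1\geq\frac13$. If $E_1\leq\frac23E_2$, then $q_1\geq\frac34$. In each case (\ref{2.4}) follows.

{\it Case 2:} $f_2(0)=f_1(\pi)=0$. The zero sets of $f_1$ and $f_2$ cover $[0,\pi]$, so these
functions have a common zero $\vp\in[0,\pi]$. By (\ref{2.3}),
\begin{equation}\label{2.5}
q_1\geq\frac{\pi}{\pi+\vp},\qquad q_2\geq\frac{\pi}{2\pi-\vp}.
\end{equation}
Thus $q_1+q_2\geq\frac43$, which is (\ref{2.4}) for equal weights. By symmetry it remains to show that
$q_1+2q_2\geq2$ when $E_2\leq\frac23E_1$. This follows from (\ref{2.5}) if $\vp=0$ or
$\vp\geq\pi/2$.

Let $0<\vp<\pi/2$. Since $f_1-f_2$ is even, $f_1(-\vp)=f_2(-\vp)=:\eta$. Cut the circle at the points
$-\vp,\vp,\pi$ for $f_1$ and at the points $-\vp,0,\vp$ for $f_2$. Then (\ref{2.2}) gives
\[
q_k\geq\rho_k+\frac{\eta^2B_k}{2E_k},\qquad B_k=\rho_k(\cot a_k+\cot b_k),
\]
\[
a_1=\rho_1(\pi-\vp),\quad b_1=2\rho_1\vp,\quad a_2=\rho_2\vp,\quad b_2=2\rho_2(\pi-\vp),
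\]
provided that these four angles lie in $(0,\pi)$. If $\rho_1+2\rho_2=2$ and $B_2\geq0$, we obtain
\[
q_1+2q_2\geq2+\frac{\eta^2}{2E_1}(B_1+3B_2).
\]
Choose $\rho_1$ and $\rho_2$ according to the following table.
\[
\begin{array}{c|c|c|c}
\vp&\rho_1&\rho_2&B_1+3B_2\ \mbox{at the ends of the interval}\\ \hline
(0^\circ,70^\circ]&1&1/2& \\
{[70^\circ,81^\circ]}&5/6&7/12&0.198\ldots,\quad 0.059\ldots\\
{[81^\circ,90^\circ)}&3/4&5/8&0.037\ldots,\quad 0.036\ldots
\end{array}
\]
In each row the four angles lie in $(0,\pi)$, and $B_2>0$ because $a_2+b_2<\pi$. In the first row
$B_1+3B_2=(3\cos\vp-1)/\sin2\vp>0$. In the other two rows $B_1+3B_2$ is positive because it is concave
in $\vp$. Indeed, the function $h=\cot+\cot^3$ decreases on $(0,\pi)$, and
\[
(B_1+3B_2)''=2\rho_1^3\big[h(a_1)+4h(b_1)\big]+6\rho_2^3\big[h(a_2)+4h(b_2)\big].
\]
The angles $a_1,b_1,a_2,b_2$ are at least $82^\circ,116^\circ,40.8^\circ,115.5^\circ$, respectively,
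in the second row, and at least $67.5^\circ,121^\circ,50^\circ,112.5^\circ$ in the third. So in both
rows the first bracket is less than $-2$ and the second is less than $0.4$, and the sum is negative.
This proves (\ref{2.4}).

Now put $\varkappa=(3/2)^{1/6}$ and
\[
\Xi=\min\big(E_1^{1/2}E_2^{1/2},\ \varkappa E_1^{1/3}E_2^{2/3},\ \varkappa E_1^{2/3}E_2^{1/3}\big).
\]
The minimum is attained on the term with the exponents $\omega_1,\omega_2$. By (\ref{2.1}) and
(\ref{2.4}), $(\log\Xi)'\geq2(\omega_1q_1+\omega_2q_2)\geq\frac43$ for almost all large $t$. As $\Xi$ is
nondecreasing, $\Xi\geq ce^{4t/3}$. Hence $E_1E_2\min(E_1,E_2)\geq c'e^{4t}$. By convexity
$E_k(t)\leq\pi\mu_k(e^{t+2})^2$, and (\ref{1.4}) follows.
\end{proof}

Formulas (\ref{2.1}) and (\ref{2.3}) also give the following classical fact. If a nonnegative
subharmonic function vanishes in $\BC_+$ but not identically, then its supremum over $|z|<r$ is at
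least $cr$ for large $r$. Next we pass to entire functions.

\begin{La}\label{La2}
Let $G_1$ and $G_2$ be entire operator functions of order less than $2/3$. Suppose that there is a
function $u$, harmonic near the halfplane $\im z\geq1$, such that in this halfplane
\begin{equation}\label{2.6}
\begin{array}{l}
\log(1+\|G_1(z)\|)=\max(u(z),0)+O(\log(2+|z|)),\\[3pt]
\log(1+\|G_2(z)\|)=\max(-u(z),0)+O(\log(2+|z|)).
\end{array}
\end{equation}
Then $G_1$ or $G_2$ is a polynomial.
\end{La}

\begin{proof}
After a shift of the variable we may assume that (\ref{2.6}) holds for $\im z\geq0$. Choose
$\rho<2/3$ such that the subharmonic functions $\log(1+\|G_k\|)$ are $O(|z|^\rho)$. Let $V_k$ be equal
to $\log(1+\|G_k\|)$ for $\im z\geq0$ and to the Poisson integral of its values on $\BR$ for
$\im z<0$. By the Phragm\'en--Lindel\"of principle $V_k\geq\log(1+\|G_k\|)$, so $V_k$ is subharmonic.
Moreover, $V_k=O(|z|^\rho)$. Since $u=O(|z|^\rho)$ as well, $u$ is the Poisson integral of its values
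on $\BR$. Thus, up to errors $O(\log(2+|z|))$,
\begin{equation}\label{2.7}
\min(V_1,V_2)(z)=0,\qquad (V_1-V_2)(z)=(V_1-V_2)(\ov z)=u(z)\qquad(z\in\BC_+).
\end{equation}

Suppose that neither $G_k$ is a polynomial. Then the nondecreasing functions
$M_k(r)=\max_{|z|=r}V_k(z)$ satisfy $M_k(r)/\log r\to\infty$. Put $M=M_1M_2\min(M_1,M_2)$ and choose
$\delta$ with $3\rho<\delta<2$. Since $M(r)r^{-\delta}\to0$, there are $r_n\to\infty$ (P\'olya peaks,
cf.\ \cite{Hay}) such that
\begin{equation}\label{2.8}
M(Lr_n)\leq L^\delta M(r_n)\qquad(L\geq1).
\end{equation}
In particular, $M_k(Lr_n)\leq L^\delta M_k(r_n)$. So the nonnegative subharmonic functions
$V_k(r_nz)/M_k(r_n)$ are locally uniformly bounded. Along a subsequence they converge in
$L^1_{\rm loc}$ and almost everywhere to subharmonic functions $U_k$ \cite[Theorem 4.1.9]{Ho}. Each of
them takes the value $1$ on the unit circle, so its integral over $|z|<2$ is at least $\pi$. Hence
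$U_k\not\equiv0$.

Passing to a further subsequence and interchanging the indices if necessary, we may assume that
$M_2(r_n)\leq M_1(r_n)$ and that the limits
\[
\s=\lim\frac{M_2(r_n)}{M_1(r_n)},\qquad \nu_k(L)=\lim\frac{M_k(Lr_n)}{M_k(r_n)}\quad(L=1,2,\ldots)
\]
exist. Then $U_k\leq\nu_k(L)$ for $|z|<L$, and (\ref{2.8}) gives
\begin{equation}\label{2.9}
\nu_1(L)\nu_2(L)\min\big(\nu_1(L)/\s,\ \nu_2(L)\big)\leq L^\delta,
\end{equation}
where $1/0=\infty$. By (\ref{2.7}), $U_1U_2=0$ almost everywhere in $\BC_+$, and the function
$U_1-\s U_2$ is even and is harmonic in $\BC_+$.

If $\s>0$, then (\ref{2.9}) contradicts Lemma \ref{La1} applied to $U_1$ and $\s U_2$. If $\s=0$, then
$U_1$ is even, nonnegative, and harmonic in $\BC_+$. As $U_1\not\equiv0$, it is positive in $\BC_+$, and
so $U_2$ vanishes there. Hence $\nu_2(L)\geq cL$ for large $L$. Since $\nu_1\geq1$, this again
contradicts (\ref{2.9}).
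\end{proof}

\begin{proof}[Proof of Theorem \ref{Tm2}]
Suppose that $\a^*$ has invariant subspaces $\cL_1$ and $\cL_2$, neither of which contains the other.
Passing to the compression of the node to $(\cL_1\cap\cL_2)^\perp$ (see the Appendix), we may assume
that $\cL_1\cap\cL_2=\{0\}$ and $\cL_k\neq\{0\}$. Let $P_k$ be the orthogonal projection onto $\cL_k$,
and put $P_k^\perp=I-P_k$. Write $\Lambda=[\g_1\ \ \g]$. Since $m_1=1$, $\g_1$ is a vector, and by
(\ref{5.4}) we have
\begin{equation}\label{2.10}
P_k\g_1\neq0,\qquad P_k^\perp\g_1\neq0 .
\end{equation}
Let $W_k$ be the transfer function of the compression to $\cL_k$, and put
\[
\Theta_k(z)=(I-z\a^*)^{-1}P_k\Lambda,\qquad G_1=P_2^\perp\Theta_1,\qquad G_2=P_1^\perp\Theta_2 .
\]
All these functions have order less than $2/3$, and the values of $\Theta_k$ map into $\cL_k$. Denote by
${\bf w}_k$ the first row of $W_k^{-1}$ and by $w_k$ its first entry. By (\ref{5.3}),
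\begin{equation}\label{2.11}
{\bf w}_k(z)=e_1^*-iz\g_1^*\Theta_k(z),\qquad e_1^*=[1\ \ 0\ \ldots\ 0].
\end{equation}
Formulas (\ref{5.2}) and (\ref{5.3}) give ${\bf w}_kj{\bf w}_k^*\geq1$ for $\im z\geq0$. Hence
\begin{equation}\label{2.12}
1\leq|w_k(z)|\leq\|{\bf w}_k(z)\|\leq\sqrt2\,|w_k(z)|\qquad(\im z\geq0).
\end{equation}

Introduce the operator $D=\a^*+i\g_1\g_1^*$. By (\ref{5.1}), $(D-D^*)/(2i)=\frac12\Lambda\Lambda^*\geq0$.
Taking the imaginary part of $z^{-1}\langle(I-zD)g,g\rangle$, we get for $z\in\BC_+$
\begin{equation}\label{2.13}
|\langle(I-zD)g,g\rangle|\geq\frac{\im z}{|z|}\|g\|^2,\qquad \|(I-zD)^{-1}\|\leq\frac{|z|}{\im z}.
\end{equation}
Put $a(z)=(I-zD)^{-1}\g_1$. In view of (\ref{2.11}),
$(I-zD)\Theta_k=P_k\Lambda+\g_1({\bf w}_k-e_1^*)$, that is,
\begin{equation}\label{2.14}
\Theta_k(z)=a(z){\bf w}_k(z)+(I-zD)^{-1}(P_k\Lambda-\g_1e_1^*).
\end{equation}
Apply $P_k^\perp$ to the first column of (\ref{2.14}). As $P_k^\perp\Theta_k=0$, we obtain
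\begin{equation}\label{2.15}
w_k(z)P_k^\perp a(z)=P_k^\perp(I-zD)^{-1}P_k^\perp\g_1 .
\end{equation}
Let $\im z\geq1$ and $g=(I-zD)^{-1}P_k^\perp\g_1$. Then $c|z|^{-1}\leq\|g\|\leq C|z|$ by (\ref{2.10}) and
(\ref{2.13}). The first inequality in (\ref{2.13}) gives
$|\langle P_k^\perp\g_1,g\rangle|\geq c|z|^{-3}$. Therefore
\[
c|z|^{-3}\leq|w_k(z)|\,\|P_k^\perp a(z)\|\leq C|z| .
\]
By (\ref{2.14}), $\|G_1\|=\|P_2^\perp a\|\,\|{\bf w}_1\|+O(|z|)$, and similarly for $G_2$. Together with
(\ref{2.12}) this shows that (\ref{2.6}) holds with $u=\log|w_1/w_2|$. By Lemma \ref{La2} one of the
functions $G_k$, say $G_1$, is a polynomial.

The operator $P_2^\perp$ is injective on $\cL_1$. Hence $(\a^*)^nP_1\Lambda=0$ for large $n$. Since the
compression to $\cL_1$ is simple, $\a^*$ is nilpotent on $\cL_1$. So there is a nonzero $e\in\cL_1$ with
$\a^*e=0$. We have $\Lambda^*e\neq0$ by simplicity, and $(\Lambda^*e)^*j\Lambda^*e=0$ by (\ref{5.1}). Thus
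$\xi=\g_1^*e\neq0$. From $(I-zD)e=e-iz\xi\g_1$ it follows that
\begin{equation}\label{2.16}
y\,\xi\,a(iy)=e-(I-iyD)^{-1}e\qquad(y>0).
\end{equation}

The operators $(I-iyD)^{-1}$ tend strongly to zero as $y\to\infty$. Indeed, they are contractions by
(\ref{2.13}), and they tend to zero on the range of $D$. This range is dense: if $D^*f=0$, then
$\langle Df,f\rangle=0$, so $\Lambda^*f=0$ and $\a^*f=\a f=0$, whence $f=0$ by simplicity.

Now (\ref{2.16}) gives $yP_2^\perp a(iy)\to\xi^{-1}P_2^\perp e\neq0$, and (\ref{2.15}) gives
$w_2(iy)=o(y)$. The function $w_2$ has order less than $1$, and $w_2(0)=1$. So
$w_2(z)=\prod(1-z/z_n)$, where $\im z_n<0$ by (\ref{2.12}). At $z=iy$ the modulus of each factor is at
least $\max(1,y/|z_n|)$. Hence there are no factors, and $w_2\equiv1$. But
$w_2'(0)=-i\|P_2\g_1\|^2$ by (\ref{2.11}), which contradicts (\ref{2.10}).
\end{proof}

\begin{proof}[Proof of part $(i)$ of Theorem \ref{Tm1}]
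Let $H$ and $\wt H$ have the same monodromy matrix $W$. Both are defined on the same interval
$[0,\ell]$. The simple parts of their nodes (\ref{5.5}) are unitarily equivalent, and we identify them
with one simple node $(\a,\Lambda)$ in a space $\cH_0$. By Theorem \ref{Tm2} the invariant subspaces of
$\a^*$ in $\cH_0$ are totally ordered.

Fix $x\in[0,\ell]$. Let $P$ be the operator of multiplication by the indicator of $[0,x]$ in the node of
$H$, and let $Q$ be its compression to $\cH_0$. Define $\wt Q$ from $\wt H$ in the same way. Then
$0\leq Q,\wt Q\leq I$, and
\begin{equation}\label{2.17}
\Lambda^*Q\Lambda=\int_0^xH(t)dt,\qquad\Lambda^*\wt Q\Lambda=\int_0^x\wt H(t)dt .
\end{equation}
In the node of $H$ we have $\a^*P=P\a^*P$, and $\a$ vanishes on $\cH_0^\perp$. Hence $\a^*Q=Q\a^*Q$. Let
$\cL^-=\ker(I-Q)$, and let $\cL^+$ be the closure of the range of $Q$. Then
$\a^*\cL^+\subset\cL^-\subset\cL^+$, so every subspace between $\cL^-$ and $\cL^+$ is invariant under
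$\a^*$. By the total ordering, $\dim(\cL^+\ominus\cL^-)\leq1$. The same is true for the subspaces
$\wt\cL^\pm$ corresponding to $\wt Q$.

If $\cL^+\subset\wt\cL^-$, then $Q\leq\wt Q$. If $\wt\cL^+\subset\cL^-$, then $\wt Q\leq Q$. Otherwise
$\wt\cL^-\subsetneq\cL^+$ and $\cL^-\subsetneq\wt\cL^+$, and the total ordering together with the bounds
on the dimensions gives $\cL^\pm=\wt\cL^\pm$. In this case $Q-\wt Q$ has rank at most one. So in all
cases $Q-\wt Q$ is semidefinite.

The two matrices in (\ref{2.17}) therefore have a semidefinite difference, and both have trace $x$.
Hence they are equal. As $x$ is arbitrary, $H=\wt H$.

Finally, let $W=W_-W_+$. A Hamiltonian of $W_+$ followed by a Hamiltonian of $W_-$ is a Hamiltonian of
$W$, so it coincides with $H$. Thus $W_+=Y(x,\cdot)$ for some $x$.
\end{proof}

The completion problem of \cite{FKS} has a unique solution in our class too, and so the system is
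determined by the column (\ref{1.3}).

\begin{Cy}\label{Cy1}
Let $m_1=1$. Two functions $W,\wt W\in\cW$ of order less than $1$ with the same function
$(\ref{1.3})$ coincide. If the order is less than $2/3$, then $R$ determines the Hamiltonian.
\end{Cy}

\begin{proof}
On $\BR$ the matrix $W^{-1}\wt W$ is $j$-unitary and its lower left block is zero. Hence it is block
diagonal and unitary. An entire function of order less than $1$ which is bounded on $\BR$ is constant,
so $W^{-1}\wt W=I_m$. It remains to use Theorem \ref{Tm1}.
\end{proof}

The condition on the order follows from a mild regularity of $H$. For $m=2$, estimates of the order in
terms of the regularity of $H$ are given in \cite{PW,Ro}.

\begin{Cy}\label{Cy2}
Let $m_1=1$ and $H=\b^*\b$ in $(\ref{1.1})$, where $\b$ is a row and $\b j\b^*=0$. Suppose that $\b$ has
finite $\nu$-variation for some $\nu<2$. (This holds if $\b$ has bounded variation, or is piecewise
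H\"older with an exponent greater than $1/2$.) Then no other Hamiltonian has the same monodromy matrix.
\end{Cy}

\begin{proof}
Let $v_\nu$ be the supremum of the sums $\sum|\b(x_k)-\b(x_{k+1})|^\nu$ over monotone sequences. We have
$|\b|=1$ and $|\b(x)j\b(y)^*|\leq|\b(x)-\b(y)|$. The coefficient of $z^{n+1}$ in $W$ is an iterated
integral over $\ell>x_0>\ldots>x_n>0$. The norm of its integrand is at most
$\prod_{k<n}|\b(x_k)j\b(x_{k+1})^*|\leq(v_\nu/n)^{n/\nu}$, by the inequality between the arithmetic and
geometric means. The domain has volume $\ell^{n+1}/(n+1)!$. Hence the order of $W$ is at most
$\nu/(\nu+1)<2/3$.
\end{proof}

\section{Canonical systems with the same monodromy matrix} \label{ex}

It suffices to prove part $(ii)$ of Theorem \ref{Tm1} for $m_2=2$, since the Hamiltonians can then be
bordered by zeros. So let $j={\rm diag}\,(1,-1,-1)$. We shall write one Volterra operator as the inverse
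of a differential operator of the third order in many different ways.

Let $u_1$ and $u_2$ be the solutions of the equation $u''+\frac14x^2u=0$ such that $u_1(0)=u_2'(0)=1$ and
$u_1'(0)=u_2(0)=0$. Put
\begin{equation}\label{3.1}
\b=\left[\frac{u_1^2+u_2^2}{2}\qquad\frac{u_1^2-u_2^2}{2}\qquad u_1u_2\right].
\end{equation}
For $x>0$ the functions $u_k$ are linear combinations of $\sqrt x\,H^{(1)}_{1/4}(x^2/4)$ and
$\sqrt x\,H^{(2)}_{1/4}(x^2/4)$. The asymptotic expansions of the Hankel functions may be differentiated
termwise \cite{Ol}, and so
\begin{equation}\label{3.2}
\b(x)=\sum_{c=-1}^{1}e^{icx^2/2}s_c(x),\qquad|s_c^{(n)}(x)|\leq C_nx^{-1-n}\qquad(x\geq1).
\end{equation}
A similar formula holds for $x\leq-1$, since $u_1$ is even and $u_2$ is odd. In particular,
$\b\in L^2(\BR)$. Put $p=-i\,d/dx$, and introduce the unitary operators $T_\tau=\exp(-i\tau p^2/2)$ in
$L^2(\BR)$, the rows $\b_\tau=T_\tau\b$, and the matrix functions
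\begin{equation}\label{3.3}
H_\tau(x)=\b_\tau(x)^*\b_\tau(x)\qquad(x\in\BR,\quad-1<\tau<1).
\end{equation}
Each $H_\tau$ is summable on $\BR$. Let $Y_\tau$ be the solution of $Y'=izjH_\tau Y$ on $\BR$ with
$Y_\tau(-\infty,z)=I_3$.

\begin{Pn}\label{Pn1}
The matrix function $W(z)=Y_\tau(+\infty,z)$ does not depend on $\tau\in(-1,1)$ and satisfies
$(\ref{1.2})$. The rows $\b_\tau$ are entire in $x$ and do not vanish. If $\tau\neq\tau'$, then
$Y_\tau(x,\cdot)\neq Y_{\tau'}(x',\cdot)$ for all $x,x'\in\BR$.
\end{Pn}

After the change of variable $x\mapsto\int_{-\infty}^x\tr H_\tau$, Proposition \ref{Pn1} becomes part
$(ii)$ of Theorem \ref{Tm1}. By part $(i)$, the order of $W$ is exactly $2/3$.

\begin{proof}
The products of the functions $u_k$ satisfy Appell's equation $f'''+x^2f'+xf=0$. So the entries of $\b$
form a fundamental system for the expression
\[
L=xpx-p^3=-i\left(\frac{d^3}{dx^3}+x^2\frac{d}{dx}+x\right).
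\]
According to (\ref{3.1}),
\[
\b(x)j\b(y)^*=\tfrac12\big(u_1(x)u_2(y)-u_2(x)u_1(y)\big)^2,
\]
and therefore
\begin{equation}\label{3.4}
\b j\b^*=\b'j\b^*=0,\qquad\b''j\b^*=1 .
\end{equation}
Let $(\a,\Lambda)$ be the node (\ref{5.5}) of $H_0$ in $L^2(\BR)$. By (\ref{3.4}), $L\a g=g$ for
$g\in L^2(\BR)$. Thus $\a$ is injective, and the node is simple.

The operator $T_\tau$ preserves the Schwartz class and the class of tempered distributions. It commutes
with $p$, and $T_\tau xT_\tau^{-1}=x-\tau p$. Hence $T_\tau LT_\tau^{-1}=L_\tau$, where
\[
L_\tau=-i\left((1-\tau^2)\frac{d^3}{dx^3}+2i\tau\Big(x\frac{d^2}{dx^2}+\frac{d}{dx}\Big)
+x^2\frac{d}{dx}+x\right).
\]
The entries of $\b_\tau$ are three linearly independent solutions of $L_\tau f=0$. So they are entire
and have no common zeros, and all solutions of this equation belong to $L^2(\BR)$.

{\it No nonzero solution of $L_\tau f=0$ decreases rapidly at $-\infty$ together with its derivatives.}
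Indeed, rescale the interval of length $(1+|x|)^{-1}$ around a point $x$ to unit length. The
coefficients of the equation become bounded uniformly in $x$. Hence
$|f^{(k)}(x)|\leq C(1+|x|)^{k+1/2}\|f\|_{L^2}$ for every solution $f$ and $k=0,1,2$. If one element of a
fundamental system decreased rapidly, the Wronskian would therefore tend to zero. But the modulus of
the Wronskian is constant, because the ratio of the two leading coefficients of $L_\tau$ is purely
imaginary.

Put $\a_\tau=T_\tau\a T_\tau^{-1}$, where $0<|\tau|<1$. We claim that
\begin{equation}\label{3.5}
\a_\tau\phi=0\ \mbox{ on }(-\infty,a)\qquad\mbox{for all }a\in\BR,\ \phi\in C_0^\infty(a,\infty).
\end{equation}
Choose a smooth function $\chi$ equal to $0$ for $x\leq1$ and to $1$ for $x\geq2$. The function
$T_\tau^{-1}\phi$ belongs to the Schwartz class, and the derivatives of $\b$ grow at most polynomially.
Hence $\a T_\tau^{-1}\phi=\chi\b h+g$, where $h\in\BC^3$ and $g$ is a Schwartz function. By (\ref{3.2}),
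$T_\tau(\chi\b)(x)$ is a sum of three oscillatory integrals
\[
(2\pi i\tau)^{-1/2}\int_1^\infty e^{i\psi_c(x,y)}\chi(y)s_c(y)\,dy,\qquad
\psi_c=\frac{(x-y)^2}{2\tau}+\frac{cy^2}{2}.
\]
For $x\leq-1$ and $y\geq1$ we have
\[
\left|\frac{\partial\psi_c}{\partial y}\right|=\frac{(1+c\tau)y-x}{|\tau|}\geq(1-|\tau|)(|x|+y).
\]
Each integration by parts in $y$ thus gains at least a factor $(|x|+y)^{-1}$. It follows that
$f=\a_\tau\phi$ decreases rapidly at $-\infty$ together with all its derivatives. On the other hand
$L_\tau f=\phi$, so $L_\tau f=0$ on $(-\infty,a)$. By the previous paragraph $f$ vanishes there, and
(\ref{3.5}) is proved.

The operator $\a_\tau$ is a Hilbert--Schmidt operator, and by (\ref{3.5}) its kernel vanishes for $x<y$.
By (\ref{5.1}) the kernel of $\a_\tau-\a_\tau^*$ is $i\b_\tau(x)j\b_\tau(y)^*$. So this is also the kernel
of $\a_\tau$ for $x>y$. In other words, $(\a_\tau,T_\tau\Lambda)$ is the node (\ref{5.5}) of $H_\tau$. It
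is unitarily equivalent to $(\a,\Lambda)$ and has the same transfer function. Thus $W$ does not depend
on $\tau$.

Let $P(x)$ be the orthogonal projection onto $L^2(-\infty,x)$. By (\ref{5.6}) and the simplicity of the
node, $Y_\tau(x,\cdot)$ determines the projection $T_\tau^{-1}P(x)T_\tau$. So the equality
$Y_\tau(x,\cdot)=Y_{\tau'}(x',\cdot)$ would mean that $T_{\tau-\tau'}$ maps $L^2(-\infty,x')$ onto
$L^2(-\infty,x)$. For $\tau\neq\tau'$ this is impossible, since $T_{\tau-\tau'}$ takes compactly supported
functions to entire functions.

It remains to prove (\ref{1.2}). Let $\tau=0$, $|z|\geq1$, and $X=|z|^{1/3}$. Write $W$ as the product of
the monodromy matrices of the intervals $(X,\infty)$, $(-X,X)$, and $(-\infty,-X)$. The norms of the two
outer factors are at most
\[
\exp\Big(|z|\int_{|x|>X}|\b(x)|^2dx\Big)\leq\exp(C|z|/X)=\exp(CX^2).
\]
To estimate the middle factor, let $y'=izjH_0y$ and $f=\b y$. By (\ref{3.4}),
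\[
f'=\b'y,\qquad f''=\b''y,\qquad f'''=izf-x^2f'-xf .
\]
For $|x|\leq X$ the vector $(f,f'/X,f''/X^2)$ therefore satisfies a linear system whose matrix has norm
$O(X)$. So it grows by a factor of at most $\exp(CX^2)$. The matrix with the rows $\b,\b',\b''$, which
takes $y$ to $(f,f',f'')$, has a constant nonzero determinant and polynomially bounded entries. Hence the
middle factor is also bounded by $\exp(CX^2)$, with a larger $C$.
\end{proof}

\section{Direct and inverse scattering problems for Dirac type systems} \label{scat}

In this section $m_1=1$, and we consider the system
\begin{equation}\label{4.1}
\frac{d}{dx}u(x,\lambda)=i\big(\lambda j+jV(x)\big)u(x,\lambda),\qquad
V=\left[\begin{array}{cc}0&v\\ v^*&0\end{array}\right]\qquad(x\in\BR),
\end{equation}
whose potential $v$ is a row of length $m_2$. On the whole axis a slowly decaying potential need not be
determined by its scattering data, even for $m_2=1$ (see \cite{BD}, and \cite{TT,VY} for discrete
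systems). We shall describe this ambiguity for the potentials given by the formulas of
\cite{FKS,GKS,SaA,SaAp}, with operators in place of the parameter matrices.

Let $\a$, $S_0=S_0^*$, and $\Lambda_0=[\g_1\ \ \g]$ be bounded operators such that
$\a S_0-S_0\a^*=i\Lambda_0j\Lambda_0^*$. Put
\[
\Lambda(x)=[e^{-ix\a}\g_1\quad e^{ix\a}\g],\qquad S(x)=S_0+\int_0^x\Lambda(t)\Lambda(t)^*dt .
\]
Where $S(x)$ is invertible, put
\begin{equation}\label{4.2}
\Pi=\Lambda^*S^{-1}\Lambda,\qquad v=-2i\Pi_{12},\qquad
w_\a(x,\lambda)=I_m+ij\Lambda^*S^{-1}(\lambda I-\a)^{-1}\Lambda .
\end{equation}
As in the finite dimensional case, differentiation gives successively
\[
\a S-S\a^*=i\Lambda j\Lambda^*,\qquad
(\Lambda^*S^{-1})'=ij\Lambda^*S^{-1}\a-ijV\Lambda^*S^{-1},
\]
\begin{equation}\label{4.3}
w_\a'=i\lambda(jw_\a-w_\a j)+ijVw_\a,\qquad\Pi_{11}'=-\tfrac12vv^*,\qquad\Pi_{22}'=-\tfrac12v^*v .
\end{equation}
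In particular, $w_\a(x,\lambda)e^{ix\lambda j}$ satisfies (\ref{4.1}).

Now take two simple nodes $(\a_\pm,\Lambda_\pm)$ whose transfer functions $W_\pm$ have order less than
$1$. Define $v$ by (\ref{4.2}), using $(\a,S_0,\Lambda_0)=(\a_+,I,\Lambda_+)$ for $x>0$ and
$(\a,S_0,\Lambda_0)=(\a_-^*,-I,\Lambda_-)$ for $x<0$. Then $\pm S(x)\geq I$ for $\pm x>0$, so $v$ has no
singularities. By the Appendix, $v$ depends only on $W_-$ and $W_+$. The class of all such potentials is
denoted by ${\rm PE}_0$. For polynomial $W_\pm$ they are potentials of positon type on each semiaxis.

\begin{Pn}\label{Pn2}
Let $v\in{\rm PE}_0$. Then $v\in L^2(\BR)$ and
\begin{equation}\label{4.4}
\int_0^\infty|v(x)|^2dx=\tr\big(-ijW_+'(0)\big).
\end{equation}
For real $\lambda\neq0$ system $(\ref{4.1})$ has unique solutions $u_\pm$ such that
$u_\pm(x,\lambda)e^{-ix\lambda j}\to I_m$ as $x\to\pm\infty$. They satisfy
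\begin{equation}\label{4.5}
u_+(0,\lambda)=W_+(1/\lambda),\qquad u_-(0,\lambda)=W_-(1/\lambda)^{-1}.
\end{equation}
\end{Pn}

\begin{proof}
Let $x>0$. As a function of $z=1/\lambda$, the matrix $w_\a(x,\lambda)$ is the transfer function of the
node $(S^{-1/2}\a S^{1/2},S^{-1/2}\Lambda)$. It is therefore the monodromy matrix of a system (\ref{1.1})
with $\ell=\tr\Pi(x)$, and so
\begin{equation}\label{4.6}
\|w_\a(x,1/z)-I_m\|\leq\exp\big(|z|\tr\Pi(x)\big)-1 .
\end{equation}
By (\ref{4.3}), $(\tr\Pi)'=-|v|^2$. By (\ref{4.3}) and (\ref{5.4}), $\tr\Pi=2\Pi_{11}$. So it is enough to
show that $\Pi_{11}(x_n)\to0$ along some sequence $x_n\to\infty$.

Let $f$ be the first column of $w_\a$, with the blocks $f_1$ and $f_2$. For $\lambda\in\BC_+$ we have
$f^*jf\geq1$ by (\ref{5.2}), and $(f^*jf)'=-4\im\lambda\,|f_2|^2$ by (\ref{4.3}). Hence
$f^*jf\leq|(W_+)_{11}(1/\lambda)|^2$, and $|f_2|^2$ is summable over $(0,\infty)\times K$ for every closed
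disc $K\subset\BC_+$. By (\ref{4.6}) the functions $f(x,1/z)$ form a normal family. So along some sequence
$x_n\to\infty$ we have $f_2\to0$ and $f_1\to g$ locally uniformly in $z$, where $g$ is entire.

The function $g$ is unimodular on $\BR$, and $1\leq|g|\leq|(W_+)_{11}|$ for $\im z<0$. By reflection, $g$
has no zeros and has order less than $1$. Therefore $g\equiv g(0)=1$, and
$i\Pi_{11}(x_n)\to g'(0)=0$. This proves (\ref{4.4}) and shows that $u_+=w_\a e^{ix\lambda j}$ for $x>0$.

For $x<0$ the inverse of $w_\a(x,1/z)$ is the transfer function of a node with $\ell=-\tr\Pi(x)$. The
same argument applies, with $x\to-\infty$ and $\im\lambda<0$. Formulas (\ref{4.5}) now follow from
(\ref{4.2}) and (\ref{5.3}). The uniqueness of $u_\pm$ is clear, since $e^{ix\lambda j}$ is unitary.
\end{proof}

By (\ref{4.5}) we have $u_+(x,\lambda)=u_-(x,\lambda)W(1/\lambda)$, where $W=W_-W_+$. So the left
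reflection coefficient of system (\ref{4.1}) is $R(1/\lambda)$, with $R$ given by (\ref{1.3}).

\begin{Tm}\label{Tm3}
Let $m_1=1$, let $W\in\cW$, and put $\ell=\tr(-ijW'(0))$. Consider the potentials $v\in{\rm PE}_0$ with the
left reflection coefficient $R(1/\lambda)$, where $R$ is given by $(\ref{1.3})$. \\
$\quad (i)$ If $W$ has order less than $2/3$, then for each $s\in[0,\ell]$ exactly one of these potentials
satisfies $\int_0^\infty|v|^2dx=s$, and there are no others. \\
$\quad (ii)$ If $W$ is the function of order $2/3$ from Proposition $\ref{Pn1}$, then for each
$s\in(0,\ell)$ a continuum of these potentials satisfies $\int_0^\infty|v|^2dx=s$.
\end{Tm}

\begin{proof}
By Corollary \ref{Cy1}, a potential of the class ${\rm PE}_0$ has the given reflection coefficient if and
only if $W_-W_+=W$. Every factorization of $W$ in $\cW$ occurs in this way. Indeed, joining Hamiltonians of
the two factors, we see that they are the transfer functions of compressions of a node (\ref{5.5}) of $W$,
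and so their orders do not exceed that of $W$. By (\ref{4.5}) different factorizations give different
potentials. According to (\ref{4.4}), the right divisor $Y(s,\cdot)$ of any system (\ref{1.1}) with the
monodromy matrix $W$ gives a potential with $\int_0^\infty|v|^2dx=s$. Both statements now follow from
Theorem \ref{Tm1} and Proposition \ref{Pn1}.
\end{proof}

\section{Appendix on operator nodes} \label{ap}

The notions below go back to Liv\v{s}ic and Brodskii, and can be found in \cite{Br,GK,SaL}. By a {\it node}
we mean a bounded operator $\a$ in a Hilbert space $\cH$, with no nonzero spectrum, together with an
operator $\Lambda=[\g_1\ \ \g]$ from $\BC^{m_1}\oplus\BC^{m_2}$ into $\cH$ such that
\begin{equation}\label{5.1}
\a-\a^*=i\Lambda j\Lambda^* .
\end{equation}
Put $\Phi(z)=(I-z\a)^{-1}\Lambda$ and $\Theta(z)=(I-z\a^*)^{-1}\Lambda$. The {\it transfer function} of the
node is $W(z)=I_m+izj\Lambda^*\Phi(z)$. A direct calculation with (\ref{5.1}) gives
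\begin{equation}\label{5.2}
W(\zeta)^*jW(z)-j=i(z-\ov\zeta)\Phi(\zeta)^*\Phi(z),
\end{equation}
\begin{equation}\label{5.3}
W(z)^{-1}=jW(\ov z)^*j=I_m-izj\Lambda^*\Theta(z),\qquad\Theta(z)=\Phi(z)W(z)^{-1}.
\end{equation}
In particular, $W\in\cW$. By (\ref{5.2}), (\ref{5.3}), and the maximum principle, the orders of $\Phi$ and
$\Theta$ do not exceed the order of $W$.

Let $\cH_0$ be the closed span of the ranges of the operators $\a^n\Lambda$ $(n\geq0)$. By (\ref{5.1}) it is
also spanned by the ranges of $(\a^*)^n\Lambda$, and it reduces $\a$. On $\cH_0^\perp$ the operator $\a$ is
selfadjoint, hence zero. The restriction of the node to $\cH_0$ is its {\it simple part}, and the node is
{\it simple} if $\cH_0=\cH$. Two simple nodes with the same transfer function are unitarily equivalent. The
equivalence is the map $\Phi(z)h\mapsto\wt\Phi(z)h$, which is isometric by (\ref{5.2}).

Let $P$ be the orthogonal projection onto an invariant subspace of $\a^*$, and put $P^\perp=I-P$. The
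{\it compressions} $(P\a P,P\Lambda)$ and $(P^\perp\a P^\perp,P^\perp\Lambda)$ are nodes in the ranges of $P$
and $P^\perp$. The function $\Phi$ of the first one is $P\Phi$, and the function $\Theta$ of the second one is
$P^\perp\Theta$. Hence both compressions are simple if the node is simple, and the orders of their transfer
functions do not exceed the order of $W$.

If $W$ has order less than $1$, then $\det W$ is constant, being an entire function of order less than $1$
without zeros. Differentiating it at $z=0$, we get
\begin{equation}\label{5.4}
\tr\g_1^*\g_1=\tr\g^*\g .
\end{equation}
The same equality holds for the compressions. So for a simple node we have $P\g_1=0$ only if $P=0$, and
$P^\perp\g_1=0$ only if $P^\perp=0$.

Finally, let $H=\b^*\b$, where $\b$ is a square summable $k\times m$ matrix function on a finite or infinite
interval $(a,b)$. For system (\ref{1.1}) one can take $\b=H^{1/2}$. The {\it node of} $H$ acts in
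$L^2((a,b),\BC^k)$ by the formulas
\begin{equation}\label{5.5}
(\a f)(x)=i\b(x)j\int_a^x\b(t)^*f(t)dt,\qquad(\Lambda h)(x)=\b(x)h .
\end{equation}
If $Y'=izjHY$ and $Y(a,z)=I_m$, then $\Phi(z)=\b Y(\cdot,z)$, and the transfer function is $Y(b,z)$. The
operator $P(x)$ of multiplication by the indicator of $(a,x)$ projects onto an invariant subspace of $\a^*$,
and
\begin{equation}\label{5.6}
Y(x,\zeta)^*jY(x,z)-j=i(z-\ov\zeta)\Phi(\zeta)^*P(x)\Phi(z).
\end{equation}

\end{document}
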